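# Exponentially convergent direct diagonalization for a few particles in a harmonic trap

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a correction to direct diagonalization that converges exponentially for any fixed number $N$ of harmonically trapped particles with one-dimensional contact interactions. The renormalized coupling constant is replaced by a matrix built from the non-interacting Green function. At fixed couplings and large $M$, the number of oscillator modes, this matrix is much smaller than the Hamiltonian. We prove that all levels below $cM$ are obtained with error at most $e^{-cM}$, where $c>0$ depends only on $N$. The result holds for any statistics and for unequal couplings of either sign, and it extends to states and densities. For repulsive interactions the method gives both lower and upper bounds.

## I. Introduction

Cold-atom experiments can prepare a few atoms in a one-dimensional trap and tune their interaction from weak to very strong [1]. Direct diagonalization in the harmonic oscillator (HO) basis is a natural tool for these systems, because one calculation returns many levels and their wave functions. Its weak point is the cutoff. The interaction puts a cusp in the wave function, and with $M$ modes the energy error decays only as $M^{-1/2}$ [2].

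Several remedies are known. Ernst *et al.* [3] rescaled the coupling. Rojo-Francàs, Isaule and Juliá-Díaz [4] used the two-body solution [5] to relate the truncated coupling to the physical one. Their procedure is exact for two particles, and for three and four they report errors below 1% with 20 modes. For $N\ge3$ it comes with no error estimate, and the corrected energies are no longer bounds. Effective two-body interactions [6] can be more accurate, and their residual errors have been fitted by power laws [7]. The transcorrelated method reaches an observed rate $M^{-3}$ with plane waves [8]. For the uniform gas, high accuracy was recently shown numerically with a basis in the gaps between neighbors [9]. We know of no published error bound better than a power law for the trapped problem with $N\geq 3$.

In this work we keep the basis and the form of the correction of Ref. [4], but turn the coupling into a matrix. This matrix acts on functions defined where two particles meet. With $O((M\ln M)^{N-2})$ such functions, against order $M^{N-1}$ oscillator states, we prove that the error is $e^{-cM}$ for a fixed fraction of all the computed levels.

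Several ingredients are borrowed. We eliminate high-energy states in the manner of Bloch and Horowitz [10], summing the free propagator exactly as Haxton and Luu do [11]. Laird *et al.* [12] solved the three- and four-body problems through an equation for the wave function at contact. Lower bounds from a projected repulsion belong to the method of intermediate problems [13]. Our coordinates are Hepp's sectors [14]. Nakatsukasa and Trefethen [15] showed that continuation to the Riemann surface of the logarithm gives nearly exponential approximation at planar corners, and logarithmic expansions at particle coalescences go back to Fock (see Ref. [16]). What is new is the contact space and the error bound for every $N$, uniformly in the level.

Section II defines the model and Sec. III the correction. Section IV checks the two-particle case. Section V states and proves the main theorem, and Sec. VI concludes. Appendix A proves the approximation property on which the theorem rests. Appendix B shows how to evaluate the matrix elements.

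## II. Model

We set $\hbar=m=\omega=1$ and remove the center of mass. On the space $\sum_i x_i=0$, of dimension $d=N-1$, the Hamiltonian is

$$H=H_0+\sum_{i<j}g_{ij}\,\delta(x_i-x_j),\qquad H_0=-\tfrac12\Delta+\tfrac12|x|^2 .$$

The real couplings $g_{ij}$ may depend on the internal states. We write

$$\Gamma=1+\max|g_{ij}|,\qquad \gamma=\max(0,-\min g_{ij}).$$

Every construction below commutes with permutations of identical particles. The results therefore hold in each bosonic, fermionic or mixed sector, whose levels we call $E_1\le E_2\le\cdots$. The letter $C$ denotes constants that depend only on $N$ and may change from line to line.

Give each *contact plane* $x_i=x_j$ the measure $\delta(x_i-x_j)\,dx$. Let $\tau=(\tau_{ij})$ restrict a function to these planes, and let $G$ multiply by $g_{ij}$ on each of them. Then $H$ is defined by the quadratic form

$$q[u]=q_0[u]+\langle\tau u,G\tau u\rangle,\qquad q_0[u]=\tfrac12\|\nabla u\|^2+\tfrac12\|xu\|^2 ,$$

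on the functions with $q_0[u]<\infty$. The one-dimensional inequality $|f(0)|^2\le\|f\|\,\|f'\|$ gives

$$\|\tau u\|^2\le C\|u\|\,q_0[u]^{1/2}. \tag{1}$$

Hence we can fix $\lambda=C(1+\gamma^2)\geq 1$ such that

$$\gamma\|\tau u\|^2\le\tfrac14q_0[u]+\tfrac12\lambda\|u\|^2. \tag{2}$$

Let $P$ project on the HO states with at most $M-1$ quanta in total, and let $Q=1-P$. This is the energy truncation of Ref. [4]. It keeps at most $\binom{M+d-1}{d}$ states, and $H_0\ge M$ on the range of $Q$.

## III. Correction of the truncated Hamiltonian

### A. Two-body correction

The prescription of Ref. [4] is to diagonalize with a coupling $g'$ given by

$$\frac1{g'}=\frac1g+\frac1{g_c},\qquad \frac1{g_c}=\frac1{\sqrt2}\sum_{m\ge M}\frac{\Phi_m(0)^2}{m+\frac12-E}, \tag{3}$$

where $\Phi_m$ are the one-dimensional HO functions. The sum describes a pair that leaves the truncated space and meets again. With more particles, a different pair may meet next, and the amplitude also depends on the spectators. We include both effects by making $1/g_c$ an operator on the contact planes.

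### B. The contact space

Let $N\ge3$ and $n=N-2$. A configuration on a contact plane has $N-1$ distinct positions, separated by $n$ gaps. We divide each plane into $(N-1)!\,n!$ regions according to the order of the positions and the order of the gaps by size. In one region, call the gaps $z_1\ge\dots\ge z_n$ and define

$$t_j=\ln(z_{j-1}/z_j),\qquad z_0=\sqrt M .$$

The part $z_1\le\sqrt M$ of the region becomes $t\in[0,\infty)^n$. The measure is a constant times $J\,dt$, where

$$J=z_1\cdots z_n=M^{n/2}\exp\Big[-\sum_j(n-j+1)t_j\Big].$$

Set $\ell=\lceil4\ln(M\Gamma)\rceil$ and cut each $t_j$ axis at

$$0,\,1,\,2,\dots,\ell,\;2\ell,\;4\ell,\dots,$$

stopping at the first point that is at least $M$. A *cell* is a product of $n$ of the resulting intervals.

The *contact space* consists of the functions that vanish outside the cells and are, on each cell, polynomials of degree less than $M$ in every $t_j$. No continuity is imposed. Each axis has at most $C\ln(M\Gamma)$ intervals, so the dimension is

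$$R\le C\,[M\ln(M\Gamma)]^{N-2}. \tag{4}$$

Let $\Pi$ be the orthogonal projector on this space and $\Pi^\perp=1-\Pi$. Both commute with $G$.

### C. Matrix-valued coupling

For $E\le M/2$ define

$$B=\Pi\tau P,\qquad T(E)=\Pi\tau\,Q(H_0-E)^{-1}\tau^\dagger\Pi .$$

The $R\times R$ matrix $T$ plays the role of $1/g_c$. The corrected coupling and the corrected Hamiltonian are

$$G'(E)=[1+GT(E)]^{-1}G,\qquad H_M(E)=PH_0P+B^\dagger G'(E)B. \tag{5}$$

We denote the eigenvalues of $H_M(E)$ by $e_1(E)\le e_2(E)\le\cdots$.

To interpret Eq. (5), let $\tilde H$ be the operator with quadratic form

$$\tilde q[u]=q[u]-\langle\Pi^\perp\tau u,G\,\Pi^\perp\tau u\rangle , \tag{6}$$

and let $\tilde E_k$ be its eigenvalues.

**Lemma 1.** *Let $M\ge C\gamma^2$ and $E\le M/2$. Then $H_M(E)$ is well defined, Hermitian and nonincreasing in $E$. Moreover, $e_k(E)=E$ if and only if $\tilde E_k=E$. An eigenvector $\varphi$ of $H_M(E)$ with eigenvalue $E$ gives the eigenfunction*

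$$\tilde\psi=\varphi-Q(H_0-E)^{-1}\tau^\dagger G'(E)B\varphi \tag{7}$$

*of $\tilde H$.*

*Proof.* For $w=Qw$ we have $q_0[w]-E\|w\|^2\ge q_0[w]/2$, and Eq. (1) gives $\|\tau w\|^2\le CM^{-1/2}q_0[w]$. Thus $0\le T\le CM^{-1/2}$. For $M\ge C\gamma^2$, the form $\tilde q-E$ is therefore coercive on the range of $Q$, and $\gamma\|T\|\le1/2$. The last inequality makes $1+T^{1/2}GT^{1/2}$ invertible, and hence also $1+GT$.

Fix $\varphi=P\varphi$ and minimize $(\tilde q-E)[\varphi+w]$ over $w=Qw$. The minimizer is $w_\varphi=-Q(H_0-E)^{-1}\tau^\dagger\xi$, where $\xi=G\Pi\tau(\varphi+w_\varphi)$. This reads $\xi=G(B\varphi-T\xi)$, so $\xi=G'B\varphi$. Completing the square gives

$$(\tilde q-E)[\varphi+w]=\langle\varphi,(H_M(E)-E)\varphi\rangle+(\tilde q-E)[w-w_\varphi].$$

Hence $\tilde H-E$ and $H_M(E)-E$ have equally many negative eigenvalues, and their kernels correspond through Eq. (7). Finally,

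$$\langle\varphi,H_M(E)\varphi\rangle=\min_w\big(\tilde q[\varphi+w]-E\|w\|^2\big)$$

is real and nonincreasing in $E$. ∎

### D. A practical procedure

1. Build the truncated HO basis and an orthonormal basis of the contact space, and compute $B$.
2. For a trial energy $E$, compute $T(E)$ and diagonalize $H_M(E)$.
3. Solve $e_k(E)=E$ by bisection. The root is $\tilde E_k$.
4. Form orthonormal states $\tilde\psi_k$ from Eq. (7).
5. For upper bounds, find the eigenvalues $E_k^+$ of the matrix

$$q(\tilde\psi_k,\tilde\psi_l)=\tilde E_k\delta_{kl}+\langle\Pi^\perp\tau\tilde\psi_k,G\,\Pi^\perp\tau\tilde\psi_l\rangle . \tag{8}$$

No solution of an interacting problem is needed as input.

## IV. Results for two particles

For $N=2$ the contact plane is a single point of weight $1/\sqrt2$, and we take $\Pi=1$. Then $T(E)$ is the number $1/g_c$, and Eq. (5) reduces to Eq. (3). Since $\tilde q=q$, the energies are exact, as found in Ref. [4].

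The tail in Eq. (7) makes the states exact too. Such a tail is needed for every $N$. Indeed, if an eigenfunction satisfied $\|Q\psi\|=O(M^{-2})$, it would lie in the domain of $H_0$. The term $\tau^\dagger G\tau\psi$ would then be square integrable and supported on the contact planes, and so it would vanish. Thus no choice of coupling makes the truncated vector alone converge exponentially to a state that feels the interaction.

## V. Results for many particles

### A. Exponential convergence

**Theorem.** *For each $N\ge3$ there are constants $c,C_*>0$, depending only on $N$, with the following property. Suppose that*

$$M\ge C_*(1+\gamma^2+\ln\Gamma),$$

*and apply the procedure to the $K$ levels with $E_k\le cM$. For every $k\le K$:*

*(a) The equation $e_k(E)=E$ has exactly one root $\tilde E_k\le M/2$, and*

$$|\tilde E_k-E_k|\le e^{-cM}.$$

*(b) One has $E_k\le E_k^+\le\tilde E_k+e^{-cM}$. If all $g_{ij}\ge0$, then also $\tilde E_k\le E_k$.*

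*(c) For every $\Delta>0$, the state $\tilde\psi_k$ is within $e^{-cM}(1+1/\Delta)$ in norm of the span of the exact eigenfunctions with $|E_l-\tilde E_k|<\Delta$.*

Parts (a) and (b) need no assumption on level spacings. Repulsive couplings enter only through $\ln\Gamma$, so they may be exponentially large in $M$.

The theorem covers a fixed fraction of the spectrum of the matrix. To see this, take the free-fermion states and multiply them by $\operatorname{sgn}(x_i-x_j)$ for each pair of identical bosons. These trial states vanish on all contact planes, so the min–max principle gives $K\ge M^d/C$.

Densities converge at the same rate. Suppose that $E_k$ is simple and at least $2\Delta>2e^{-cM}$ away from the other levels. The error measure $S_\rho=(2N)^{-1}\int|\rho-\tilde\rho|$ of Ref. [4] is at most the trace distance between the states. By (c), $S_\rho\le e^{-cM}(1+1/\Delta)$.

At fixed couplings, $R/M^{N-1}\to0$ by Eq. (4). In terms of $R$, the energy error is at most $\exp(-R^{1/(N-2)}/(C\ln R))$ for large $M$.

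### B. Proof

The main input is that the contact space captures every low-lying state.

**Lemma 2.** *There are $\eta,b,M_0>0$, depending only on $N$, with the following property. Let $M\ge M_0$ and $\lambda+\ln\Gamma\le\eta M$. Let $\mathcal L$ be the span of the eigenfunctions of $H$ with energy at most $\eta M$. Then*

$$\|\Pi^\perp\tau v\|\le\varepsilon\|v\|\quad\text{for all }v\in\mathcal L,\qquad \varepsilon=e^{-bM}.$$

*The same holds with $H_0$ in place of $H$.*

The proof is in Appendix A. We must also exclude spurious low-lying states of $\tilde H$. Write $q_\lambda=q+\lambda\|\cdot\|^2$ and $\tilde q_\lambda=\tilde q+\lambda\|\cdot\|^2$, and let $G_+$ be the positive part of $G$. By Eq. (2),

$$q_\lambda\ge\tfrac12q_0,\qquad \tilde q_\lambda[u]\ge\tfrac12q_0[u]+\tfrac12\lambda\|u\|^2+\langle\tau u,G_+\Pi\tau u\rangle . \tag{9}$$

The first inequality shows that $\dim\mathcal L\le CM^d$.

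**Lemma 3.** *Under the hypotheses of Lemma 2, every $u\perp\mathcal L$ satisfies $M\|u\|^2\le C_1\tilde q_\lambda[u]$, where $C_1$ depends only on $N$.*

*Proof.* Put $h=(\eta M)^{-1/2}$. Split $u$ into its parts below and above the energy $\eta M$ of $H_0$. Lemma 2 for the first part and Eq. (1) for the second give

$$\|\Pi^\perp\tau u\|^2\le Ch\,q_0[u]\le Ch\,\tilde q_\lambda[u].$$

Call a pair *strong* if $g_{ij}>1/h$. Combining the last bound with Eq. (9), we get

- $\|\tau_{ij}u\|^2\le Ch\,\tilde q_\lambda[u]$ for strong pairs;
- $g_{ij}\|\tau_{ij}u\|^2\le C\tilde q_\lambda[u]$ for all other pairs.

For a strong pair, integrating along the normal to its plane gives

$$\int_{|x_i-x_j|<h}|u|^2\le C\big(h\|\tau_{ij}u\|^2+h^2\|\nabla u\|^2\big)\le Ch^2\tilde q_\lambda[u].$$

Let $\chi$ be the product of $\min(1,|x_i-x_j|/h)$ over the strong pairs. Then $\chi u$ vanishes on their planes, and the preceding bounds give

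$$\|u-\chi u\|^2\le Ch^2\tilde q_\lambda[u],\qquad q_\lambda[\chi u]\le C\tilde q_\lambda[u].$$

The component of $\chi u$ orthogonal to $\mathcal L$ has squared norm at most $h^2q_\lambda[\chi u]$. Since $u\perp\mathcal L$, the triangle inequality gives $\|u\|\le Ch\,\tilde q_\lambda[u]^{1/2}$. ∎

*Proof of the theorem.* Take $c=\min\{\eta/2,\;b/4,\;1/4,\;1/(6C_1)\}$. Choose $C_*$ so large that $\lambda\le cM$, $\ln\Gamma\le cM$, the three lemmas apply, and the factors $CM^d$ below are at most $e^{cM}$.

Use the first $k$ exact eigenfunctions as trial states for $\tilde H$. Equation (6) and Lemma 2 give

$$\tilde E_k\le E_k+\Gamma\varepsilon^2\le2cM. \tag{10}$$

By Lemma 1, $\tilde E_k$ is the unique root in (a).

Now write $\tilde\psi_k=v+w$ with $v\in\mathcal L$ and $w\perp\mathcal L$. Test the eigenvalue equation of $\tilde H$ with $w$. Since $q(w,v)=0$, we obtain

$$\tilde q_\lambda[w]-(\tilde E_k+\lambda)\|w\|^2=\langle\Pi^\perp\tau w,G\,\Pi^\perp\tau v\rangle .$$

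As $\tilde E_k+\lambda\le3cM$, Lemma 3 bounds the left side from below by $\tilde q_\lambda[w]/2\ge q_0[w]/4$. The right side is at most $C\Gamma\varepsilon\,q_0[w]^{1/2}$. Therefore

$$q_0[w]^{1/2}\le C\Gamma\varepsilon,\qquad \|\Pi^\perp\tau\tilde\psi_k\|\le C\Gamma\varepsilon. \tag{11}$$

The last term of the matrix (8) thus has norm at most $CK\Gamma^3\varepsilon^2\le e^{-cM}$. The Rayleigh–Ritz principle gives $E_k\le E_k^+\le\tilde E_k+e^{-cM}$, and with Eq. (10) this proves (a). If $G\ge0$, then $\tilde q\le q$, which completes (b).

For (c), test the same eigenvalue equation with any $v'\in\mathcal L$:

$$\langle v',(H-\tilde E_k)v\rangle=\langle\Pi^\perp\tau v',G\,\Pi^\perp\tau\tilde\psi_k\rangle .$$

Hence $\|(H-\tilde E_k)v\|\le C\Gamma^2\varepsilon^2\le e^{-cM}$. The part of $v$ with energies at least $\Delta$ away from $\tilde E_k$ then has norm at most $e^{-cM}/\Delta$. Equation (11) gives $\|w\|\le e^{-cM}$, and (c) follows. ∎

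## VI. Summary and conclusions

We have extended the two-body correction of Ref. [4] to a matrix-valued coupling on the contact planes. For every fixed number of particles, it gives energies, states and densities with a proved exponential rate. For repulsive systems it encloses each level between a lower and an upper bound. By Appendix B, reaching an energy accuracy $\epsilon$ takes a number of operations polynomial in $\ln(1/\epsilon)$.

The corrected interaction depends on the energy and acts on all $N$ particles, so it costs more to build than a rescaled coupling. We have not estimated $c$ or $C_*$, and the prefactor in Eq. (4) grows factorially with $N$. We report no numerical tests. The cutoff at which this method overtakes the simpler ones in practice remains to be determined.

## Appendix A: Approximation on the contact planes

We prove Lemma 2. Only the bounds $-\gamma\le g_{ij}\le\Gamma$ are used, so the case of $H_0$ is included.

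Let $\psi$ be a real normalized eigenfunction with energy $E\le\eta M$. Then $0<E+\lambda\le2\eta M$. In this appendix the constants $C$ do not depend on $\eta<1$. We choose $M_0$ after $\eta$, so that constants and powers of $M$ can be absorbed in $e^{C\eta M}$.

### 1. Size of the eigenfunction

The identity $4\delta(x_i-x_j)=(\partial_i-\partial_j)\operatorname{sgn}(x_i-x_j)$ turns the eigenvalue equation into an elliptic equation in divergence form, with first-order coefficients bounded by $C\Gamma$. Rescale a ball of radius $1/(\Gamma+\sqrt M)$ inside $|x|\le C\sqrt M$ to unit size. All coefficients are then bounded by $C$. Weak solutions of such equations are continuous, and locally bounded by their $L^2$ norm on the doubled ball (Theorems 8.17 and 8.22 of Ref. [17]). Therefore

$$\sup_{|x|\le C\sqrt M}|\psi|\le C(\Gamma+\sqrt M)^{d/2}\le e^{C\eta M}. \tag{A1}$$

For the decay we use Agmon's argument. Put $u=e^f\psi$ with $f=\min(|x|^2/8,m)$. Testing the equation with $e^{2f}\psi$ gives $q[u]=E\|u\|^2+\frac12\|u\nabla f\|^2$. The last term is at most $q_0[u]/16$, so Eq. (9) yields

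$$\tfrac7{16}q_0[u]\le2\eta M\|u\|^2 .$$

Splitting the integral at $|x|^2=16\eta M$ gives $\|u\|^2\le e^{4\eta M}+q_0[u]/(8\eta M)$. Hence $q_0[u]\le e^{C\eta M}$. Letting $m\to\infty$ and using Eq. (1), we find

$$\|\tau(e^{|x|^2/8}\psi)\|\le e^{C\eta M}. \tag{A2}$$

### 2. Analyticity in a strip

In each of the $N!$ orderings of the particles, use the gaps $y_1,\dots,y_d>0$ as coordinates. Then

$$|\nabla u|^2=\sum_{kl}A_{kl}\,\partial_k\bar u\,\partial_lu,\qquad |x|^2=\sum_{kl}(A^{-1})_{kl}\,y_ky_l ,$$

where $A$ is the positive tridiagonal matrix with entries $-1,2,-1$. The interaction acts on the faces $y_k=0$.

Fix a set $S$ of gap labels. For real $\theta$, let $U_\theta$ replace $y_k$ by $e^\theta y_k$ for all $k\in S$, in every ordering, and multiply the function by $e^{|S|\theta/2}$. Neighboring orderings assign the same gaps to points of their common face. Thus $U_\theta$ is a unitary group that preserves the form domain. Its generator is $\mathcal D=\sum_{k\in S}(y_k\partial_k+\frac12)$.

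The form $q^\theta[u]=q[U_\theta^{-1}u]$ is obtained by the replacements $\partial_k\to e^{-\theta}\partial_k$ and $y_k\to e^\theta y_k$ for $k\in S$, with a factor $e^{-\theta}$ on the corresponding faces. It is entire in $\theta$. At $\theta=i\phi$, its oscillator part differs from $q_0$ by at most $C|\phi|q_0$, and each coupling has real part $g_{ij}$ or $g_{ij}\cos\phi$. By Eq. (2), there is $\theta_0>0$, depending only on $N$, such that

$$\operatorname{Re}q^{i\phi}[u]+\lambda\|u\|^2\ge\tfrac12q_0[u]\qquad(|\phi|<\theta_0). \tag{A3}$$

On the strip $|\operatorname{Im}\theta|<\theta_0$, these forms are closed and sectorial on a common domain. They define a holomorphic family $H^\theta$ with compact resolvent (Sec. VII.4 of Ref. [18]). Real shifts of $\theta$ are unitary equivalences. By the usual complex-scaling argument, the eigenvalues are therefore constant and their spectral projectors are holomorphic.

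We now apply O'Connor's lemma (Sec. XIII.11 of Ref. [19]). It states that if a holomorphic family of finite-rank projectors satisfies $\mathcal P(\theta+a)=U_a\mathcal P(\theta)U_a^{-1}$ for real $a$, then $U_\theta\psi$ continues holomorphically over the same domain for each $\psi$ in the range of $\mathcal P(0)$. The continuation $\psi_\theta$ satisfies $H^\theta\psi_\theta=E\psi_\theta$ and $\partial_\theta\psi_\theta=\mathcal D\psi_\theta$.

Equation (A3) gives $q_0[\psi_{i\phi}]\le4\eta M\|\psi_{i\phi}\|^2$. The Cauchy–Schwarz inequality gives $|\langle u,\mathcal Du\rangle|\le Cq_0[u]$. Hence

$$\Big|\frac{d}{d\phi}\|\psi_{i\phi}\|^2\Big|\le C\eta M\|\psi_{i\phi}\|^2,\qquad\text{so}\qquad q_0[\psi_{i\phi}]\le e^{C\eta M}.$$

Being locally bounded in the form norm, $\psi_\theta$ is holomorphic in that norm. So $\tau\psi_\theta$ is holomorphic as well.

Take a region of Sec. III B. It lies in one face of one ordering, and $t\in\mathbb R^n$ parametrizes that whole face. Let $S$ label the gaps $z_j,\dots,z_n$. Then $U_\theta$ acts on $F=J^{1/2}\psi\in L^2(\mathbb R^n,dt)$ as the translation $t_j\to t_j-\theta$. By the Paley–Wiener theorem, the Fourier transform in $t_j$ satisfies $\|e^{3\theta_0|k|/4}\hat F\|\le e^{C\eta M}$.

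Fourier inversion and the Cauchy–Schwarz inequality now show that $t_j\mapsto F(t_j,\cdot)$ is holomorphic with values in $L^2(\mathbb R^{n-1})$, and that

$$\|F(t_j,\cdot)\|\le e^{C\eta M}\qquad(|\operatorname{Im}t_j|<\theta_0/2). \tag{A4}$$

### 3. Analyticity in a sector

Near a collision of several particles, the domain of analyticity is much larger than a strip. Regard $\psi$ as a function on $\mathbb R^N$ that does not depend on the center of mass. Let $\Omega=\{s:|\arg s|<\pi/4\}$.

**Lemma 4.** *There is $\kappa>0$, depending only on $N$, with the following property. Let $|x_0|\le C\sqrt M$ and $r\le\kappa/(\Gamma+\sqrt M)$. Suppose that the ball of radius $r$ about $x_0$ meets only contact planes that contain $x_0$. Then, for every unit vector $\omega$, the function $s\mapsto\psi(x_0+re^{-s}\omega)$ extends holomorphically from $s>0$ to $\Omega$, with modulus at most $e^{C\eta M}$.*

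*Proof.* In the unit ball, $u(\zeta)=\psi(x_0+r\zeta)$ solves $-\Delta u+\mu u=0$ with

$$\mu=W(\zeta)+\sum_{i<j}\mu_{ij}\,\delta(\zeta_i-\zeta_j).$$

Here $W$ is a quadratic polynomial, and its coefficients and the $\mu_{ij}$ are at most $C\kappa$ in modulus. Let $\mathcal Nf$ be the Newtonian potential of $\mu f$ restricted to the ball. The kernel $|\zeta-\zeta'|^{2-N}$ is integrable over the ball and over the planes, uniformly in $\zeta$. Hence $\|\mathcal Nf\|_\infty\le C\kappa\|f\|_\infty$. We can therefore write

$$u=u_0-\mathcal Nu,$$

where $u_0$ is harmonic, continuous on the closed ball, and bounded by $C\sup|u|$.

The squared distance between $e^{-s}\omega$ and $e^{-s'}\omega'$, at angle $\vartheta$, is

$$D(s,s')=2e^{-s-s'}[\cosh(s-s')-\cos\vartheta].$$

We need a lower bound on it at complex arguments. For real $\alpha,\beta$ with $|\beta|\le|\alpha|$, factorize

$$\cosh(\alpha+i\beta)-\cos\vartheta=2\prod_\pm\sinh\frac{\alpha+i(\beta\pm\vartheta)}2 .$$

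Each factor in the product has squared modulus $\sinh^2\frac\alpha2+\sin^2\frac{\beta\pm\vartheta}2$. Because $|\sin\frac\vartheta2|\le|\sin\frac{\beta\pm\vartheta}2|+|\sinh\frac\alpha2|$, this is at least $\frac13(\sinh^2\frac\alpha2+\sin^2\frac\vartheta2)$. It follows that

$$|D(s,\sigma s)|\ge\tfrac13D(\operatorname{Re}s,\sigma\operatorname{Re}s)\qquad(s\in\Omega,\ \sigma\ge0). \tag{A5}$$

In particular, unless $\sigma=1$ and $\vartheta=0$, the real powers of $D(s,\sigma s)$ have holomorphic branches on $\Omega$.

Let $\mathcal A$ be the Banach space of bounded Borel functions $f(s,\omega)$ that are holomorphic in $s\in\Omega$, with the supremum norm. The Poisson kernel of the ball is a constant times $(1-e^{-2s})D(s,0)^{-N/2}$. On $\Omega$ we have $|1-e^{-2s}|\le\sqrt2\,(1-e^{-2\operatorname{Re}s})$. By Eq. (A5), the continued kernel is at most $C$ times the real one. Hence $u_0\in\mathcal A$, with norm at most $C\sup|u|$.

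In polar coordinates, with $s'=\sigma s$, the potential reads

$$(\mathcal Nf)(s,\omega)=c_N\int_0^\infty s\,d\sigma\,e^{-(N-1)\sigma s}\int d\omega'\,D(s,\sigma s)^{1-N/2}\,m(\sigma s,\omega')\,f(\sigma s,\omega'),$$

where $c_N$ normalizes the Newtonian kernel and

$$m(s',\omega')=e^{-s'}W(e^{-s'}\omega')+\sum_{i<j}\mu_{ij}\,\delta(\omega_i'-\omega_j').$$

We use this formula for all $s\in\Omega$. By Eq. (A5) and $|s|\le\sqrt2\operatorname{Re}s$, the integral of the modulus is at most $C\kappa\|f\|$ times the real potential of $1+\sum\delta(\zeta_i-\zeta_j)$ in the ball, which is bounded. The integrand is holomorphic in $s$, so Cauchy's formula and Fubini's theorem show that $\mathcal Nf\in\mathcal A$.

Thus $\|\mathcal N\|\le C\kappa\le1/2$ on $\mathcal A$ when $\kappa$ is small. The function $(1+\mathcal N)^{-1}u_0\in\mathcal A$ agrees with $u$ for real $s$, because the real equation has only one bounded solution. Equation (A1) gives the stated bound. ∎

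We apply Lemma 4 in a region of Sec. III B, with all $t_i\ge0$ fixed for $i\ne j$. The configuration is then

$$x=x_0+e^{-t_j}v .$$

Here $x_0$ has the gaps $z_1,\dots,z_{j-1}$, with all other gaps closed, and $|v|\le Cz_{j-1}$. Planes that do not contain $x_0$ are at distance at least $z_{j-1}/\sqrt2$ from it. For $j=1$ we have $x_0=0$, and there are no such planes.

Take $r=\min\{z_{j-1}/2,\ \kappa/(\Gamma+\sqrt M)\}$. Since $z_{j-1}\le\sqrt M$, we have $\ln(|v|/r)\le\ln(CM\Gamma)\le\ell/2$ for $M\ge M_0$. Consequently $\psi$ is holomorphic in $t_j$ on $\ell/2+\Omega$, and

$$|\psi|\le e^{C\eta M}\qquad(t_j\in\ell/2+\Omega). \tag{A6}$$

### 4. Polynomial approximation

Put $L=\sqrt\eta\,M$. Call a cell *inner* if each of its intervals starts below $L$. On an inner cell all $t_j\le2L$.

Outside the inner cells we approximate $\psi$ by zero. There are two cases.

- If $z_1>\sqrt M$, then $|x|^2>M/2$. By Eq. (A2), this set contributes at most $e^{-M/8+C\eta M}$ to the squared error.
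- Otherwise some $t_j\ge L$, so that $z_n\le\sqrt M e^{-L}$. This set has measure at most $CM^{n/2}e^{-L}$. By Eq. (A1), it contributes at most $e^{-L+C\eta M}$.

On an inner cell we use Bernstein's theorem [20]. If a function is holomorphic and bounded by $A_0$ in the ellipse of parameter $\varrho>1$ around an interval, its Chebyshev series truncated below degree $M$ has error at most $2A_0\varrho^{1-M}/(\varrho-1)$. The theorem also holds for functions with values in a Hilbert space.

Consider $\psi$ as a function of $t_j$, with values in $L^2$ of the other cell variables. If the $j$th interval has unit length, Eq. (A4) supplies an ellipse of fixed parameter, on which $|J|^{-1/2}\le e^{CL}$. If the interval is $[a,2a]$ with $a\ge\ell$, Eq. (A6) holds on $a/2+\Omega$. By scaling, this sector also contains an ellipse of fixed parameter.

Let $\pi_j$ be the orthogonal projector in $L^2(\text{cell},dt)$ on polynomials in $t_j$ of degree less than $M$. In both cases there is $\varrho>1$, depending only on $N$, with

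$$\|(1-\pi_j)\psi\|\le e^{CL}\varrho^{-M}.$$

The error of $\pi_1\cdots\pi_n\psi$ is at most the sum of these $n$ errors. Moreover $J\le M^{n/2}$, and there are at most $CM^n$ cells. Altogether,

$$\|\Pi^\perp\tau\psi\|^2\le e^{-M/8+C\eta M}+e^{-\sqrt\eta M+C\eta M}+e^{C\sqrt\eta M}\varrho^{-2M}.$$

For small enough $\eta$, the right side is at most $3e^{-\sqrt\eta M/2}$. Expanding $v\in\mathcal L$ in at most $CM^d$ eigenfunctions proves Lemma 2 with $b=\sqrt\eta/8$. ∎

## Appendix B: Evaluation of the matrix elements

We show that, for fixed $N$ and under the hypothesis of the theorem, $B$ and $T(E)$ can be computed to accuracy $e^{-\nu M}$ for any fixed $\nu$. The number of arithmetic operations and elementary function evaluations is polynomial in $M$. Constants in this appendix may depend on $\nu$.

Since $J$ factorizes, an orthonormal basis $\xi_a$ consists of products of one-variable orthogonal polynomials with exponential weights, whose moments are elementary. The $\xi_a$ are bounded by $e^{CM}$ within a fixed complex distance of their cells.

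Cut the cells at integer values of each $t_j$. This gives $O(M^n)$ polytopes in the gap variables, on each of which every $z_j$ varies by at most a factor $e^n$. On each polytope, Chebyshev interpolation replaces $\xi_a$ by a polynomial in $z$ of degree $O(M)$, with any prescribed error $e^{-CM}$.

With $E_m^0$ the energies of the retained HO states, we have

$$T_{ab}(E)=\int_0^\infty ds\,e^{sE}\Big[\iint\xi_a(x)\,\mathcal M_s(x,x')\,\xi_b(x')-\sum_{m}B_{am}B_{bm}e^{-sE_m^0}\Big],$$

where the double integral runs over the contact planes and $\mathcal M_s$ is Mehler's kernel,

$$\mathcal M_s=(2\pi\sinh s)^{-d/2}\exp\Big[-\frac{|x-x'|^2}{2\sinh s}-\frac{|x|^2+|x'|^2}2\tanh\frac s2\Big].$$

The integrand in $s$ equals $\langle\xi_a,\tau Qe^{-s(H_0-E)}\tau^\dagger\xi_b\rangle$. It is holomorphic for $\operatorname{Re}s>0$, and Eq. (1) bounds it by $C(\operatorname{Re}s)^{-1/2}e^{-M\operatorname{Re}s/4}$. Only the range $e^{-CM}<s<C$ therefore matters. This range is covered by $O(M)$ dyadic intervals, and $O(M)$ Chebyshev nodes on each suffice.

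At each node, all prefactors are at most $e^{CM}$. We may thus restrict the spatial integral to the polytope $|x_i-x_i'|^2\le C'M\sinh s$, $i=1,\dots,N$, with $C'$ large. There the exponent is $O(M)$, so a Taylor polynomial of degree $O(M)$ can replace the exponential. What remains are integrals of polynomials over polytopes of dimension $2n$ with a bounded number of facets. Triangulation evaluates them exactly in polynomially many operations. The entries of $B$ are integrals of $\xi_a$ against a Gaussian times a polynomial, and are treated in the same way.

Finally, the identity $G'=G-GT^{1/2}(1+T^{1/2}GT^{1/2})^{-1}T^{1/2}G$ gives $\|G'\|\le C\Gamma^2$, and Eq. (1) gives $\|B\|^2\le C\sqrt M$. For large enough $\nu$, the integration errors therefore change $H_M(E)$ by less than $e^{-M}$. The function $e_k(E)-E$ decreases with slope at most $-1$, so its root moves by no more than this. It is located to accuracy $e^{-cM}$ in $O(M)$ bisection steps.
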